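\documentclass[12pt]{amsart}

\usepackage[margin=1.20in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Weighted Smoothing for Fast Diffusion Equations]{Optimal Weighted Smoothing for Fast Diffusion Equations via the Mean Value Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Choi, Jiang, Wang and Xiong used Moser iteration to prove the optimal $L^r_{\Phi_1}$--$L^\infty$ smoothing estimate for the fast diffusion equation on a smooth bounded domain, where $\Phi_1$ is the first Dirichlet eigenfunction. We give a short proof of their theorem in its whole range of parameters. It rests on the comparison principle and the mean value inequality for subharmonic functions, and needs no Sobolev inequality, Green function estimate or iteration.
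\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $n\geq1$ and $p>1$, and fix a bounded domain $\Omega\subset\R^n$ with smooth boundary. This paper concerns nonnegative solutions of the fast diffusion problem
\begin{equation}\tag{\textbf{CDP}}\label{eq:CDP}
\begin{cases}
\partial_t u^p=\Delta u & \text{in }\Omega\times(0,\infty),\\
u=0 & \text{on }\partial\Omega\times(0,\infty),\\
u(\cdot,0)=u_0 & \text{in }\Omega.
\end{cases}
\end{equation}
Accounts of its theory can be found in Daskalopoulos--Kenig \cite{DK07}, V\'azquez \cite{V07} and Bonforte--Figalli \cite{BF24}.

Write $(\lambda_1,\Phi_1)$ for the first Dirichlet eigenpair of $-\Delta$ in $\Omega$, with $\Phi_1>0$ and $\|\Phi_1\|_{L^2(\Omega)}=1$, and put $L^r_{\Phi_1}(\Omega):=L^r(\Omega,\Phi_1\,\ud x)$. Given $0\leq u_0\in L^p_{\Phi_1}(\Omega)$, the weak solutions $u_j$ with data $\min\{u_0,j\}$ increase with $j$. The \emph{limit solution} with datum $u_0$ is
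\[
u(\cdot,t):=\lim_{j\to\infty}u_j(\cdot,t),\qquad t\geq0.
\]
The smoothing problem asks for which $r\geq p$ the condition $u_0\in L^r_{\Phi_1}(\Omega)$ makes $u$ bounded at positive times.

For $n\geq3$, Bonforte--Ibarrondo--Ispizua \cite{BII23} showed that $r>n(p-1)$ is sufficient. Choi--Jiang--Wang--Xiong \cite{CJWX26} enlarged the range, in every dimension, to
\begin{equation}\tag{\textbf{R}}\label{eq:range}
r\geq p\qquad\text{and}\qquad r>r_c:=\frac{(n+1)(p-1)}2,
\end{equation}
which is an equivalent form of their condition (R2). For $n\geq2$, it admits $r=p$ exactly when $p$ lies below the exponent $\frac{n+1}{n-1}$ of Brezis--Turner \cite{BT77}. Our purpose is to give an elementary proof of their main theorem, in the following form.

\begin{thm}\label{thm:main}
Let $r$ satisfy \eqref{eq:range}, and let $\frac{n+1}2\leq q<\frac r{p-1}$. There is a constant $C=C(n,p,r,q,\Omega)$ such that every limit solution of \eqref{eq:CDP} with $0\leq u_0\in L^r_{\Phi_1}(\Omega)$ satisfies, for all $t>0$,
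\begin{equation}\label{eq:main}
\|u(\cdot,t)\|_{L^\infty(\Omega)}
\leq C\,t^{-\frac q{r-q(p-1)}}
\Big(\int_\Omega u_0^r\,\Phi_1\,\ud x\Big)^{\frac1{r-q(p-1)}}.
\end{equation}
\end{thm}

Theorem 1.1 of \cite{CJWX26} consists of the case $q=\frac{n+1}2$ for $n\geq2$ and the cases $1<q<\frac r{p-1}$ for $n=1$. The statement above also contains the endpoint $q=1$ for $n=1$. For the applications to Harnack inequalities and ancient solutions, which we do not revisit, see \cite{CJWX26}.

The proof in \cite{CJWX26} combines a parabolic weighted Sobolev inequality with a weighted Caccioppoli inequality, the latter justified through the $C^2$ boundary regularity of bounded solutions. A Moser iteration gives the bound for large $r$, a second iteration lowers $r$, and the monotonicity of the weighted norm brings in the initial datum. Of these steps we keep only the monotonicity, which we derive from the comparison principle.

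The idea of our proof is as follows. If $u$ has height about $M$ during $[t,2t]$, then its time average $w$ over that interval satisfies $-\Delta w\lesssim M^p/t$. By the mean value inequality, the mean of $w$ stays close to $\sup w$ on a ball of radius $\rho\sim(tM^{1-p})^{1/2}$ around a maximum point. This remains true after $w$ is extended by zero, so the ball cannot reach far outside $\Omega$. Hence $\Phi_1\gtrsim\rho$ on a concentric ball of comparable size, and
\[
M^r\rho^{n+1}\lesssim\int_\Omega w^r\Phi_1\,\ud x\leq\int_\Omega u_0^r\,\Phi_1\,\ud x .
\]
This is \eqref{eq:main} with $q=\frac{n+1}2$.

The closest earlier argument is the Green function method of Bonforte--V\'azquez \cite{BV15}, adapted to fast diffusion in \cite{BII23}. From it we take the idea of integrating the equation in time and recovering pointwise values through the estimate of B\'enilan--Crandall \cite{BC81}. Herrero--Pierre \cite{HP85} already applied the mean value inequality to a time integral in their proof of uniqueness. That maximum points keep away from the boundary is also a familiar principle; see, for instance, Rachh--Steinerberger \cite{RS18} and Magnanini--Poggesi \cite{MP22}. What we add is the observation that this principle, applied to the time average, produces the optimal weighted exponent.

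Section \ref{sec:prelim} contains the elliptic inequality just described and recalls the basic facts on weak solutions. Section \ref{sec:smoothing} proves Theorem \ref{thm:main} and ends with an explicit example showing that $r_c$ cannot be lowered.

\section{Preliminaries}\label{sec:prelim}

The letters $c$ and $C$ denote positive constants that depend only on $n,p,r,q$ and $\Omega$. Set $d(x):=\operatorname{dist}(x,\partial\Omega)$. We use two consequences of the smoothness of $\partial\Omega$. The first is the classical bound
\begin{equation}\label{eq:hopf}
c\,d(x)\leq\Phi_1(x)\leq C\,d(x),\qquad x\in\Omega,
\end{equation}
whose lower half is Hopf's lemma. The second is that, for some $\theta=\theta(\Omega)\in(0,1)$,
\begin{equation}\label{eq:density}
|B_{2d(x)}(x)\cap\Omega|\leq(1-\theta)\,|B_{2d(x)}(x)|,\qquad x\in\Omega.
\end{equation}
Indeed, $\Omega$ satisfies a uniform exterior ball condition with some radius $R_0$. At a boundary point nearest to $x$, take the exterior ball of radius $\min\{R_0,d(x)/2\}$. It lies in $B_{2d(x)}(x)\setminus\Omega$, and its radius is at least $c\,d(x)$ because $\Omega$ is bounded.

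The following interpolation inequality is the main step.

\begin{lem}\label{lem:elliptic}
Let $r\geq1$, $q\geq\frac{n+1}2$ and $K>0$. If $0\leq w\in H^1_0(\Omega)\cap L^\infty(\Omega)$ satisfies $-\Delta w\leq K$ weakly in $\Omega$, then
\[
\|w\|_{L^\infty(\Omega)}^{r+q}\leq CK^q\int_\Omega w^r\,\Phi_1\,\ud x .
\]
\end{lem}

\begin{proof}
Extend $w$ by zero. Then $-\Delta w\leq K$ weakly in all of $\R^n$. To see this, let $0\leq\varphi\in C_c^\infty(\R^n)$, test with $\varphi\min\{w/\varepsilon,1\}\in H^1_0(\Omega)$, and drop a nonnegative term:
\[
\int_\Omega\min\{w/\varepsilon,1\}\,\nabla w\cdot\nabla\varphi\,\ud x\leq K\int_{\R^n}\varphi\,\ud x .
\]
The claim follows as $\varepsilon\to0$, since $\nabla w=0$ a.e.\ on $\{w=0\}$.

We may assume $m:=\|w\|_{L^\infty(\Omega)}>0$. Choose a Lebesgue point $x_0\in\Omega$ of $w$ with $w(x_0)\geq(1-\theta/2)m$. The function $w+K|x-x_0|^2$ is weakly subharmonic in $\R^n$, so by mollification it satisfies the mean value inequality at $x_0$. Thus
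\begin{equation}\label{eq:mean}
\Big(1-\frac\theta2\Big)m\leq\frac1{|B_R|}\int_{B_R(x_0)}w\,\ud x+KR^2\qquad\text{for every }R>0 .
\end{equation}

First take $R=2d(x_0)$. By \eqref{eq:density} the mean is at most $(1-\theta)m$, so $\theta m/2\leq4Kd(x_0)^2$. In other words,
\[
d(x_0)\geq2\rho,\qquad\text{where}\quad\rho:=\Big(\frac{\theta m}{32K}\Big)^{1/2}.
\]
Hence $B_\rho(x_0)\subset\Omega$, and $\Phi_1\geq c\rho$ on this ball by \eqref{eq:hopf}.

Now take $R=\rho$. Since $K\rho^2\leq m/32$, inequality \eqref{eq:mean} shows that the mean of $w$ over $B_\rho(x_0)$ is at least $m/4$. Jensen's inequality gives
\[
\int_\Omega w^r\,\Phi_1\,\ud x\geq c\rho\int_{B_\rho(x_0)}w^r\,\ud x\geq c\,\rho^{n+1}m^r .
\]
Finally, $\rho^{n+1}\geq c\rho^{2q}\geq c(m/K)^q$, because $\rho\leq\operatorname{diam}\Omega$ and $2q\geq n+1$.
\end{proof}

From the parabolic theory we need only well-posedness and comparison for bounded data, the facts on which the definition of limit solutions already rests. See Chapters 5 and 6 of V\'azquez \cite{V07}, where the unknown is our $u^p$.

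\begin{thm}\label{thm:basic}
For $0\leq u_0\in L^\infty(\Omega)$, problem \eqref{eq:CDP} has exactly one weak solution. By this we mean a bounded nonnegative function $u\in L^2_{\mathrm{loc}}([0,\infty);H^1_0(\Omega))$ such that $u^p\in C([0,\infty);L^1(\Omega))$, $u(\cdot,0)=u_0$, and
\begin{equation}\label{eq:weak}
\int_\Omega\big(u^p(x,t_1)-u^p(x,t_2)\big)\varphi\,\ud x
=\int_{t_1}^{t_2}\!\int_\Omega\nabla u\cdot\nabla\varphi\,\ud x\,\ud s
\end{equation}
for all $0\leq t_1<t_2$ and $\varphi\in H^1_0(\Omega)$. It satisfies $u\leq\|u_0\|_{L^\infty(\Omega)}$. If $v$ is the weak solution with datum $0\leq v_0\leq u_0$, then $v(\cdot,t)\leq u(\cdot,t)$ a.e.\ for every $t\geq0$.
\end{thm}

For such an ordered pair $v\leq u$, the choice $\varphi=\Phi_1$ in \eqref{eq:weak} gives
\begin{equation}\label{eq:ordered}
\int_\Omega(u^p-v^p)(x,t)\,\Phi_1\,\ud x-\int_\Omega(u_0^p-v_0^p)\,\Phi_1\,\ud x
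=-\lambda_1\int_0^t\!\int_\Omega(u-v)\,\Phi_1\,\ud x\,\ud s\leq0 .
\end{equation}
In particular, the functions $u_j^p$ from the introduction converge in $L^1_{\Phi_1}(\Omega)$ uniformly in $t$. Our definition therefore selects the representative of the limit solution that is continuous in time, as in \cite{CJWX26}.

\section{Weighted Smoothing Effects}\label{sec:smoothing}

We begin with two known consequences of comparison. The first, with its proof, is due to B\'enilan--Crandall \cite{BC81}. For the second we use a truncation argument in the manner of Brezis--Strauss \cite{BS73}.

\begin{lem}\label{lem:monotone}
Let $u$ be the weak solution with datum $0\leq u_0\in L^\infty(\Omega)$, and let $t>0$.
\begin{itemize}
\item[(i)] For every $\lambda\geq1$, we have $u(\cdot,\lambda t)\leq\lambda^{\frac1{p-1}}u(\cdot,t)$ a.e.\ in $\Omega$.
\item[(ii)] For every $r\geq p$, we have $\int_\Omega u^r(x,t)\,\Phi_1\,\ud x\leq\int_\Omega u_0^r\,\Phi_1\,\ud x$.
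\end{itemize}
\end{lem}

\begin{proof}
The function $\lambda^{-\frac1{p-1}}u(x,\lambda t)$ is a weak solution whose datum is at most $u_0$. This gives (i).

For $k\geq0$, let $v$ be the weak solution with datum $\min\{u_0,k^{1/p}\}$. Then $v^p\leq\min\{u^p,k\}$, so $(u^p-k)_+\leq u^p-v^p$, with equality at time zero. By \eqref{eq:ordered},
\[
\int_\Omega\big(u^p(x,t)-k\big)_+\Phi_1\,\ud x\leq\int_\Omega(u_0^p-k)_+\,\Phi_1\,\ud x .
\]
The case $k=0$ is (ii) for $r=p$. If $\sigma:=r/p>1$, multiply by $\sigma(\sigma-1)k^{\sigma-2}$ and integrate over $k>0$, using $\sigma(\sigma-1)\int_0^\infty(a-k)_+k^{\sigma-2}\,\ud k=a^\sigma$ for $a\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $u_j(\cdot,t)\uparrow u(\cdot,t)$ and $\min\{u_0,j\}\leq u_0$, it is enough to treat bounded $u_0$. Fix $T>0$ and set
\[
\alpha:=\frac q{r-q(p-1)},\qquad
A:=\int_\Omega u_0^r\,\Phi_1\,\ud x,\qquad
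N:=\sup_{0<t\leq T}t^\alpha\|u(\cdot,t)\|_{L^\infty(\Omega)} .
\]
Then $N\leq T^\alpha\|u_0\|_{L^\infty(\Omega)}<\infty$, and we may assume $N>0$. For $0<t\leq T/2$, consider the time average
\[
w:=\frac1t\int_t^{2t}u(\cdot,s)\,\ud s\in H^1_0(\Omega)\cap L^\infty(\Omega).
\]
By \eqref{eq:weak}, it satisfies weakly
\[
-\Delta w=\frac{u^p(\cdot,t)-u^p(\cdot,2t)}t\leq N^pt^{-\alpha p-1}.
\]
Lemma \ref{lem:monotone}(i) gives $u(\cdot,2t)\leq2^{\frac1{p-1}}u(\cdot,s)$ for $s\in[t,2t]$, hence $u(\cdot,2t)\leq2^{\frac1{p-1}}w$. Jensen's inequality and Lemma \ref{lem:monotone}(ii) give $\int_\Omega w^r\Phi_1\,\ud x\leq A$. Therefore, by Lemma \ref{lem:elliptic},
\[
\|u(\cdot,2t)\|_{L^\infty(\Omega)}^{r+q}\leq CA\,N^{pq}\,t^{-q(\alpha p+1)} .
\]
Our choice of $\alpha$ means that $q(\alpha p+1)=\alpha(r+q)$. Multiplying by $(2t)^{\alpha(r+q)}$ and taking the supremum over $0<t\leq T/2$, we obtain
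\[
N^{r+q}\leq CA\,N^{pq},\qquad\text{that is,}\qquad N^{r-q(p-1)}\leq CA .
\]
As $r-q(p-1)>0$, this proves \eqref{eq:main} at the arbitrary time $T$.
\end{proof}

\subsection{A counterexample}

This subsection is independent of the proof above. Using singular elliptic profiles, Choi--Jiang--Wang--Xiong \cite{CJWX26} showed for $n\geq2$ that smoothing fails when $r=p=\frac{n+1}{n-1}$, and also when $p\leq r<r_c$ and $p$ is slightly larger than $\frac{n+1}{n-1}$. We do not reprove the first assertion. The second holds for every $p>\frac{n+1}{n-1}$, with an explicit datum, by the cutoff computation of Herrero--Pierre \cite{HP85}.

\begin{prop}
Let $p\leq r<r_c$ and $0\in\partial\Omega$. Then $u_0(x):=|x|^{-\frac2{p-1}}$ belongs to $L^r_{\Phi_1}(\Omega)$, and its limit solution satisfies $u(\cdot,t)\notin L^\infty(\Omega)$ for all small $t>0$.
\end{prop}

\begin{proof}
The first claim holds because $\Phi_1(x)\leq C|x|$ and $\frac{2r}{p-1}<n+1$.

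Let $e$ be the inner unit normal at $0$, so that $B_\rho(\rho e)\subset\Omega\cap B_{2\rho}(0)$ for small $\rho>0$. Fix a nonzero $\zeta\in C_c^\infty(B_1)$ with $0\leq\zeta\leq1$ and an integer $\ell\geq\frac{2p}{p-1}$. Then $\psi:=\zeta^\ell$ satisfies $|\Delta\psi|\leq C\zeta^{\ell-2}\leq C\psi^{1/p}$. For $j\geq(2\rho)^{-\frac2{p-1}}$, put
\[
y(t):=\int_{B_1}u_j^p(\rho e+\rho z,t)\,\psi(z)\,\ud z,
\qquad\text{so that}\quad y(0)\geq c\rho^{-\frac{2p}{p-1}} .
\]
By \eqref{eq:weak} and H\"older's inequality,
\[
y'(t)=\rho^{-2}\int_{B_1}u_j(\rho e+\rho z,t)\,\Delta\psi(z)\,\ud z\geq-C\rho^{-2}y(t)^{1/p}.
\]
Integrating for as long as $y>0$, we find $y(t)^{\frac{p-1}p}\geq(c-Ct)\rho^{-2}$, with constants independent of $\rho$ and $j$. On the other hand, $y(t)\leq|B_1|\,\|u(\cdot,t)\|_{L^\infty(\Omega)}^p$. Letting $\rho\to0$ shows that $u(\cdot,t)$ is unbounded whenever $t<c/C$.
\end{proof}

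\begin{thebibliography}{99}

\bibitem{BC81}
Ph.~B\'enilan and M.~G.~Crandall,
\emph{Regularizing effects of homogeneous evolution equations},
in: Contributions to Analysis and Geometry, Johns Hopkins Univ. Press, Baltimore, 1981, 23--39.

\bibitem{BF24}
M.~Bonforte and A.~Figalli,
\emph{The Cauchy--Dirichlet problem for the fast diffusion equation on bounded domains},
Nonlinear Anal. \textbf{239} (2024), 113394.

\bibitem{BII23}
M.~Bonforte, P.~Ibarrondo and M.~Ispizua,
\emph{The Cauchy--Dirichlet problem for singular nonlocal diffusions on bounded domains},
Discrete Contin. Dyn. Syst. \textbf{43} (2023), 1090--1142.

\bibitem{BV15}
M.~Bonforte and J.~L.~V\'azquez,
\emph{A priori estimates for fractional nonlinear degenerate diffusion equations on bounded domains},
Arch. Ration. Mech. Anal. \textbf{218} (2015), 317--362.

\bibitem{BS73}
H.~Brezis and W.~A.~Strauss,
\emph{Semi-linear second-order elliptic equations in $L^1$},
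J. Math. Soc. Japan \textbf{25} (1973), 565--590.

\bibitem{BT77}
H.~Brezis and R.~E.~L.~Turner,
\emph{On a class of superlinear elliptic problems},
Comm. Partial Differential Equations \textbf{2} (1977), 601--614.

\bibitem{CJWX26}
B.~Choi, X.~Jiang, H.-Y.~Wang and J.~Xiong,
\emph{Optimal weighted smoothing and asymptotics of ancient solutions for fast diffusion equations},
arXiv preprint, May 2026.

\bibitem{DK07}
P.~Daskalopoulos and C.~E.~Kenig,
\emph{Degenerate Diffusions: Initial Value Problems and Local Regularity Theory},
EMS Tracts in Mathematics 1, European Mathematical Society, Z\"urich, 2007.

\bibitem{HP85}
M.~A.~Herrero and M.~Pierre,
\emph{The Cauchy problem for $u_t=\Delta u^m$ when $0<m<1$},
Trans. Amer. Math. Soc. \textbf{291} (1985), 145--158.

\bibitem{MP22}
R.~Magnanini and G.~Poggesi,
\emph{The location of hot spots and other extremal points},
Math. Ann. \textbf{384} (2022); arXiv:2005.13175.

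\bibitem{RS18}
M.~Rachh and S.~Steinerberger,
\emph{On the location of maxima of solutions of Schr\"odinger's equation},
Comm. Pure Appl. Math. \textbf{71} (2018), 1109--1122.

\bibitem{V07}
J.~L.~V\'azquez,
\emph{The Porous Medium Equation: Mathematical Theory},
Oxford Mathematical Monographs, Oxford University Press, Oxford, 2007.

\end{thebibliography}

\end{document}
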